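\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\norm}[1]{\Vert #1 \Vert}
\newcommand{\abs}[1]{\vert #1 \vert}
\newcommand{\ang}[1]{\langle #1 \rangle}
\newcommand{\one}{\mathbf{1}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{theoremone}{Theorem 1}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title[The cubic Dirac equation with a Dirac sea]{Global well-posedness and continuum limit for the cubic Dirac equation with a Dirac sea in two space dimensions}
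\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the time-dependent Hartree equation of the Gross--Neveu model in $2+1$ dimensions, that is, the cubic Dirac equation with the Dirac sea included. This interaction is not renormalizable in powers of the coupling. We show that after one renormalization of the coupling constant the equation is globally well-posed for pure states of finite energy, with no smallness, symmetry or ultraviolet cutoff, and that the dynamics with cutoff converges to it. The proof uses null form estimates in Hilbert--Schmidt norms, Young integration, and a representation of the renormalized energy as a square.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the Hartree equation of the Gross--Neveu model \cite{GN} in two space dimensions. Formally, it is the system
\begin{equation}\label{formal}
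  i\partial_t S = [H_M+\beta\phi,\,S], \qquad \phi = G\,\rho[S-\Theta_M]
  \qquad (M\ge0,\ G>0).
\end{equation}
The unknowns are a real field $\phi$ on $\R^{1+2}$ and a family $S(t)$ of self-adjoint involutions of $L^2(\R^2;\C^2)$. The operator $(1-S)/2$ projects onto the occupied one-particle states. Further, $H_M=\alpha\cdot D+M\beta$, with $D=-i\nabla$, is the free Dirac operator, and $\Theta_M=H_M/\abs{H_M}$ is the vacuum, in which exactly the states of negative energy are occupied. Finally, $\rho[B](x)=\frac12\re\tr\beta B(x,x)$ is the scalar density of an operator $B$.

If one freezes the sea and adds one particle $\psi$, then $\phi=-G\ang{\beta\psi,\psi}$, and \eqref{formal} becomes the cubic Dirac equation of Soler. That equation is critical in $H^{1/2}$, and its energy has no sign. Small data solutions are global, by results of Bejenaru and Herr \cite{BH} and Bournaveas and Candy \cite{BC}.

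In \eqref{formal} the sea is not frozen. It is polarized by $\phi$, and its density diverges. One therefore introduces a cutoff, for which we take $\chi=e^{-\delta\abs{D}/2}$, and lets the coupling depend on it:
\begin{equation}\label{cutoff}
  i\partial_t S = [H_M+\chi\beta\phi\chi,\,S], \qquad
  \phi = G_\delta\,\rho[\chi(S-\Theta_M)\chi], \qquad
  \frac1{G_\delta}=\frac1{4\pi\delta}+\kappa .
\end{equation}
Here $\kappa\in\R$ is fixed. The problem is to pass to the limit $\delta\to0$, and to solve the renormalized system
\begin{equation}\label{ren}
  i\partial_t S = [H_M+\beta\phi,\,S], \qquad \varrho=\kappa\phi, \qquad
  \varrho:=\lim_{\delta\to0}\Bigl(\rho[\chi^4(S-\Theta_M)]-\frac{\phi}{4\pi\delta}\Bigr).
\end{equation}
We call $\varrho$ the condensate. The case $M=\kappa=0$ is the critical point of the model, and $M>0$, $\kappa=-M/2\pi$ is the phase with dynamically generated mass.

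This model is the standard example of a field theory which is not renormalizable in powers of the coupling, but is renormalizable when the number of flavors is large; see Rosenstein, Warr and Park \cite{RWP}. The Hartree equation describes the leading order of that expansion. The ultraviolet limit of the Euclidean theory was constructed by de Calan, Faria da Veiga, Magnen and S\'en\'eor \cite{CFMS}. Much less is known in real time. There are numerical solutions with symmetry \cite{CS}, and families of explicit solutions in one space dimension \cite{DT}. The closest rigorous results concern other interactions and keep the cutoff fixed. Hainzl, Lewin and Sparber \cite{HLS} constructed global solutions for the Dirac sea with Coulomb interaction in three dimensions, and Borrelli and Morellini \cite{BM} did so for graphene. Danesi, de Suzzoni and Morellini \cite{DSM} recently proved small data scattering, again with a cutoff, for a reduced Dirac--Fock equation. We know of no existence theorem for the Cauchy problem for \eqref{ren}, even for small data and short times.

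Scaling indicates why one may hope for more here than for the Soler equation. If $M=\kappa=0$, then \eqref{ren} is invariant under dilations, with $\phi\to\lambda\phi(\lambda t,\lambda x)$, so the critical space for $\phi$ is $L^2$. We shall see that the renormalized energy controls $\phi$ in $H^{1/2}$, which is subcritical. On the other hand, $\phi$ has no kinetic term of its own. It obeys an equation whose principal part, produced by the sea, is the square root of the wave operator, and the resulting regularity of $\phi$ is too low for a standard Duhamel iteration. Our result is the following.

\begin{theorem}\label{Thm1}
For all $M\ge0$ and $\kappa\in\R$, the system \eqref{ren} is globally well-posed in the energy space. If the initial state is a perturbation of the vacuum with finite kinetic energy, then the solutions of \eqref{cutoff} with that initial state converge, as $\delta\to0$, to the solution of \eqref{ren}, uniformly on bounded time intervals.
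\end{theorem}

The energy space and the uniqueness class are specified in Section \ref{Main}. The data may contain any finite number of particles and antiparticles, with arbitrary $H^{1/2}$ wave functions. The theorem is about the Hartree equation itself: we do not derive it from the quantum field theory, and convergence is proved only for the cutoff in \eqref{cutoff}.

The proof depends on the null structure of $\ang{\beta\psi,\psi'}$. D'Ancona, Foschi and Selberg \cite{DFS1,DFS2} expressed this structure through the Dirac projections, and showed that by duality it also governs the term $\phi\beta\psi$. We need both aspects, for Hilbert--Schmidt kernels in place of products of two waves. The inversion of the linear response of an infinite system follows Lewin and Sabin \cite{LS}. Norms of $r$-variation were brought into dispersive equations by Koch and Tataru \cite{KoT}, and Young integrals were used in that context by Chouk and Gubinelli \cite{CG}. Our energy space is modeled on the form domain of a point interaction \cite{AGHH}, and the completion of a square against a counterterm is in the spirit of Glimm \cite{Gl}.

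For definiteness we take
$$
  \alpha^1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
  \alpha^2=\begin{pmatrix}0&-i\\i&0\end{pmatrix},\qquad
  \beta=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
$$
The antiunitary map $\psi(x)\mapsto\overline{\psi(-x_1,x_2)}$ commutes with $H_M$, $\beta$ and $\chi$. Hence \eqref{cutoff} and \eqref{ren} are reversible, and it is enough to solve them forward in time.

Section \ref{Notation} introduces the operator and function spaces. Section \ref{Main} contains the full statement of Theorem \ref{Thm1} and the estimates on which it rests, and Section \ref{Proof1} deduces the theorem from them. These estimates are proved in Sections \ref{Proof2}--\ref{ProofLemmas}.

\section{Notation}\label{Notation}

Implicit constants may depend on $M$ and $\kappa$, but not on $\delta$ unless this is indicated. We allow $\delta=0$, in which case $\chi=1$. We put $\ang{\xi}=1+\abs{\xi}$ and $\Lambda=\abs{H_M}=(\abs{D}^2+M^2)^{1/2}$, and write $V=\beta\phi$. The Fourier transforms in $x$ and in $(t,x)$ are $\widehat g(k)=\int e^{-ix\cdot k}g\,dx$ and $\widetilde g(\tau,k)=\int e^{-it\tau}\widehat g\,dt$. The letters $L,N$ denote numbers in $\{1,2,4,\dots\}$, and $P_N$ is the projection onto frequencies $N/2<\abs{k}\le N$, or $\abs{k}\le1$ if $N=1$.

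An operator is identified with its kernel in momentum space, so that $\widehat{B\psi}(p)=\int B(p,q)\widehat\psi(q)\,dq$. We always write
$$
  k=p-q,\qquad \Omega=\abs{p}+\abs{q},\qquad \omega=\omega(p,q)=1+\Omega .
$$
Thus $V(p,q)=(2\pi)^{-2}\beta\widehat\phi(k)$. The operator norm on $L^2$ is $\norm{\cdot}$. The Hilbert spaces $\HS$, $\fh$ and $\fh'$ consist of the kernels for which $B$, $\omega^{1/2}B$ and $\omega^{-1/2}B$, respectively, are in $L^2_{p,q}$. The last two are dual under $\Tr(BB')=\iint\tr B(p,q)B'(q,p)\,dp\,dq$. Let $\cB$ be the Banach algebra of operators bounded on both $L^2$ and $H^{1/2}$. Since $\norm{B}_\fh\sim\norm{\ang{D}^{1/2}B}_\HS+\norm{B\ang{D}^{1/2}}_\HS$,
\begin{equation}\label{action}
  \norm{[A,B]}_\fh\lesssim\norm{A}_\cB\norm{B}_\fh\qquad\text{if $A=A^*$.}
\end{equation}

Let $\Pi_\pm(p)=\frac12(1\pm\alpha\cdot p/\abs{p})$, so that $\Theta_0=\Pi_+(D)-\Pi_-(D)$. A kernel is the pointwise orthogonal sum of its four \emph{blocks} $\Pi_{\eps_1}(p)B(p,q)\Pi_{\eps_2}(q)$. The free evolution $\cU(t)B=e^{-itH_0}Be^{itH_0}$ multiplies a block by $e^{-ith}$, where
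$$
  h=\eps_1\abs{p}-\eps_2\abs{q}.
$$

The density is defined by $\int g\rho[B]\,dx=\frac12\re\Tr(B\beta g)$ for real $g$. It depends only on the self-adjoint part of $B$, and for $B=B^*$ its Fourier transform is $\frac12\int\tr\beta B(p,p-k)\,dp$. In that case the Cauchy--Schwarz inequality gives, for $\delta>0$,
\begin{equation}\label{rhochi}
  \bigl|\rho[\chi B\chi]\,\widehat{}\,(k)\bigr|^2\lesssim\delta^{-1}e^{-\delta\abs{k}/2}\int\omega\abs{B(p,p-k)}^2\,dp .
\end{equation}

The part of the polarized sea that decays slowly in momentum is described by the operator $Q[\phi]$ with kernel $2V(p,q)/\omega$, that is,
$$
  Q[\phi]=2\int_0^\infty e^{-y}e^{-y\abs{D}}Ve^{-y\abs{D}}\,dy .
$$
Since $\norm{Ve^{-y\abs{D}}}\lesssim y^{-1/2}\norm{\phi}_{L^4}$, we have
\begin{equation}\label{Qbound}
  \norm{Q[\phi]}\lesssim\norm{\phi}_{H^{1/2}},\qquad
  \norm{\chi Q[\phi]\chi-Q[\phi]}\lesssim\delta^{1/2}\norm{\phi}_{H^{1/2}}\qquad(\delta\le1).
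\end{equation}
Because $\int\omega^{-2}dp=\infty$, the operator $Q[\phi]$ is not in $\HS$ unless $\phi=0$.

Put $d_\pm=\ang{\abs{\tau}\pm\abs{k}}$. We use three spaces of functions on $\R^{1+2}$, with norms
$$
  \norm{\phi}_\cX=\norm{d_+^{3/4}d_-^{1/4}\widetilde\phi}_{L^2},\quad
  \norm{g}_\cY=\norm{d_+^{1/4}d_-^{-1/4}\widetilde g}_{L^2},\quad
  \norm{g}_{\cY'}=\norm{d_+^{-1/4}d_-^{1/4}\widetilde g}_{L^2}.
$$
Multiplication by a function $\theta(t)\in C_c^\infty$ is bounded for any weight $d_+^{a_1}d_-^{a_2}$. Moreover,
$$
  \norm{\phi}_\cX\sim\norm{\partial_t\phi}_{\cY'}+\norm{\ang{D}\phi}_{\cY'},\qquad
  L^2_tH^{1/4}\subset\cY\subset L^2_{t,x}\subset\cY'\subset L^2_tH^{-1/4}.
$$
Let $J_0=[-3,3]$, and let $\cX_0$ be the closure in $\cX$ of the real functions in $C_c^\infty((-3,3)\times\R^2)$. It contains every real element of $\cX$ supported in $\abs{t}\le2$.

Suppose $m(z,k)$ is holomorphic in $z$ and polynomially bounded for $\re z\ge\lambda>0$. It acts on functions $g$ that vanish for $t\ll0$ by multiplying $(e^{-\lambda t}g)\,\widetilde{}\,$ by $m(\lambda+i\tau,k)$. We write the result as $mg$. By the Paley--Wiener theorem this action is \emph{causal}: the values of $mg$ for $t<t_1$ depend only on those of $g$ for $t<t_1$. The square root of the wave operator has the symbol
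$$
  s=(z^2+\abs{k}^2)^{1/2},\qquad \re s\ge\re z .
$$
On the line $z=\lambda+i\tau$ we have $\abs{s}\sim(d_+d_-)^{1/2}$.

Finally, for a continuous path $x$ in a Banach space, let $\abs{x}_{r,J}$ be the supremum of $(\sum_j\norm{x(t_{j+1})-x(t_j)}^r)^{1/r}$ over partitions of the interval $J$, and let $\norm{x}_{V^r(J)}=\sup_J\norm{x}+\abs{x}_{r,J}$. We use Young's theorem \cite{Yo,LCL}: for any bounded bilinear product, if $1/r_1+1/r_2>1$, the Riemann--Stieltjes integral exists and
\begin{equation}\label{young}
  \Bigl|\int^{\,\cdot}dx\,y\Bigr|_{r_1,J}\lesssim\abs{x}_{r_1,J}\norm{y}_{V^{r_2}(J)} .
\end{equation}

\section{Null structure and main estimates}\label{Main}

The matrix $\beta$ has the blocks $\sigma=\Pi_{\eps_1}(p)\beta\Pi_{\eps_2}(q)$. Their vanishing for parallel directions is the null structure of \cite{DFS1,DFS2}. We need the exact size.

\begin{lemma}\label{null}
$\abs{\sigma}^2=\tr\beta\sigma=\bigl|h^2-\abs{k}^2\bigr|\big/\bigl(4\abs{p}\abs{q}\bigr)\le1$.
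\end{lemma}

\begin{proof}
Since $\beta\Pi_\pm\beta=\Pi_\mp$, both $\abs{\sigma}^2$ and $\tr\beta\sigma$ equal $\frac12(1-\eps_1\eps_2\cos\vartheta)$, where $\vartheta$ is the angle between $p$ and $q$. Also $h^2-\abs{k}^2=-2\eps_1\eps_2\abs{p}\abs{q}(1-\eps_1\eps_2\cos\vartheta)$.
\end{proof}

The \emph{energy space} $\cE$ is the set of pairs $(\phi,R)\in H^{1/2}(\R^2;\R)\times\fh$ such that
\begin{equation}\label{decomp}
  S=\Theta_M+Q[\phi]+R
\end{equation}
is a self-adjoint involution. Note that $S$ determines $\phi$ and $R$. The energy is
$$
  E=\frac14\norm{X}_\HS^2+\frac a2\norm{\phi}_{L^2}^2,\qquad
  X=\Lambda^{1/2}(S-\Theta_M)-\Lambda^{-1/2}V,\qquad a=\kappa+\frac M{2\pi}.
$$
We show in Section \ref{Proof3} that $E$ is continuous on $\cE$. Formally, expanding the square gives the Hartree energy together with its counterterm.

Given $\phi$, a norm continuous family $S(t)$ is a \emph{weak solution} of $i\partial_tS=[H,S]$ if
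$$
  i\frac{d}{dt}\ang{Su,v}=\ang{Su,Hv}-\ang{SHu,v}\qquad\text{for all $u,v\in H^1$.}
$$
A \emph{solution of \eqref{ren}} on an interval $I$ is a pair $(\phi,R)\in C(I;H^{1/2}\times\fh)$ with three properties. On each compact subinterval, $\phi$ agrees with an element of $\cX$. The operator \eqref{decomp} is a weak solution of the first equation. The limit $\varrho$ exists and equals $\kappa\phi$, in the sense of distributions in the interior of $I\times\R^2$.

For small $\delta>0$, the system \eqref{cutoff} has a unique global solution with $S-\Theta_M\in C(\R;\HS)$, for any self-adjoint data in this class. Indeed, $S-\Theta_M\mapsto\chi V\chi$ is bounded on $\HS$, so Picard iteration applies. Since $\norm{S(t)}$ is conserved, Gronwall's inequality bounds $\norm{S-\Theta_M}_\HS$.

Here is the full statement of our result.

\begin{theoremone}
Let $M\ge0$, $\kappa\in\R$ and $(\phi^0,R^0)\in\cE$.
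\begin{enumerate}
\item[(i)] The system \eqref{ren} has a unique solution on $\R$ with these data. It stays in $\cE$ and conserves $E$. For every $T$, the solution map is Lipschitz from bounded subsets of $\cE$ to $C([-T,T];H^{1/2}\times\fh)$.
\item[(ii)] Let $(\phi_\delta,S_\delta)$ solve \eqref{cutoff}, and put $R_\delta=S_\delta-\Theta_M-\chi Q[\phi_\delta]\chi$. Suppose that $(\phi_\delta,R_\delta)(0)\to(\phi^0,R^0)$ in $H^{1/2}\times\fh$. Then $(\phi_\delta,R_\delta)\to(\phi,R)$ in $H^{1/2}\times\fh$ and $S_\delta\to S$ in operator norm, uniformly on bounded time intervals. The hypothesis is satisfied if $\phi^0=0$ and $S_\delta(0)=S(0)$ for all $\delta$.
\end{enumerate}
\end{theoremone}

\begin{remark}
Let $u_j\in\ker(\Theta_M-1)$ and $v_j\in\ker(\Theta_M+1)$ be finite orthonormal families in $H^{1/2}$. Then $\phi^0=0$ and $R^0=2\sum|v_j\rangle\langle v_j|-2\sum|u_j\rangle\langle u_j|$ are admissible data, and $E$ is their kinetic energy. The limit dynamics is not the free one. For one particle, for example, $\phi\equiv0$ would force $\ang{\beta\psi,\psi}\equiv0$ for $\psi=e^{-itH_M}u_1$.
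\end{remark}

The linear response of the sea will be described by the symbols
$$
  \cM_0=\frac s8+\kappa,\qquad
  \cM_\delta=(1+\delta z+\delta\abs{k})\Bigl(\frac1{4\pi\delta}-\Gamma_\delta+\kappa\Bigr)\quad(\delta>0),
$$
where
\begin{equation}\label{Gamma}
  \Gamma_\delta=\frac1{4\pi}\int_0^\infty\frac{y^2\eta(y)}{s^2+y^2}\,dy,\qquad
  \eta(y)=e^{-\delta\sqrt{y^2+\abs{k}^2}} .
\end{equation}
The term $s/8$ is the well-known fermion bubble \cite{RWP}.

\begin{lemma}\label{symbol}
There exist $\lambda\ge1$ and $\delta_0\in(0,1]$ such that
$$
  \abs{s}\lesssim\abs{\cM_\delta}\lesssim\abs{z}+\abs{k}\qquad\text{for $\re z\ge\lambda$, $0\le\delta\le\delta_0$.}
$$
Moreover, $\cM_\delta\to\cM_0$ pointwise as $\delta\to0$.
\end{lemma}

We fix $\lambda$ and $\delta_0$, taking $\delta_0$ so small that also $G_\delta\sim\delta$. Theorem \ref{Thm1} will follow from the next two theorems. The first concerns the Dirac equation in a given field.

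\begin{theorem}\label{Thm2}
Let $0\le\delta\le\delta_0$, $t_0\in J_0$, $\phi\in\cX_0$ and $R^0=(R^0)^*\in\fh$. There exist a self-adjoint $R\in C(J_0;\fh)$ with $R(t_0)=R^0$, and a real $\cN_\delta=\cN_\delta(\phi,R^0)\in\cY$, such that $S=\Theta_M+\chi Q[\phi]\chi+R$ is a weak solution of $i\partial_tS=[H_M+\chi V\chi,S]$ and the following hold.
\begin{enumerate}
\item[(a)] On $(-3,3)\times\R^2$, if $\delta=0$, the condensate exists and $\varrho-\kappa\phi=\cN_0-\cM_0\phi$. If $\delta>0$,
$$
  (1+\delta\partial_t+\delta\abs{D})\bigl(\rho[\chi(S-\Theta_M)\chi]-G_\delta^{-1}\phi\bigr)=\cN_\delta-\cM_\delta\phi .
$$
\item[(b)] The map $(\phi,R^0)\mapsto(R,\cN_\delta)$ is bounded and Lipschitz on bounded sets, uniformly in $\delta$.
\item[(c)] Let $J=[t_0,t_0+T]\subset J_0$, and let $\phi=\phi'$ for $t\le t_0$. Then
$$
  \norm{\one_J(\cN_\delta(\phi,R^0)-\cN_\delta(\phi',R^0))}_\cY\le C(T^{1/4}+\delta^{1/20})\norm{\phi-\phi'}_\cX,
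$$
where $C$ depends only on bounds for $\phi,\phi',R^0$. The left side vanishes if $\phi=\phi'$ for $t\le t_0+T$.
\item[(d)] For fixed $(\phi,R^0)$, the pair $(R,\cN_\delta)$ converges in $C(J_0;\fh)\times\cY$, as $\delta\to0$, to its value at $\delta=0$.
\item[(e)] If $\delta=0$, then on any subinterval containing $t_0$, $S$ is the only weak solution with the value $S(t_0)$. Each $S(t)$ is unitarily equivalent to $S(t_0)$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{Thm3}
A solution of \eqref{ren} with data in $\cE$ stays in $\cE$, conserves $E$, and satisfies
$$
  \norm{(\phi,R)(t)}_{H^{1/2}\times\fh}\le Ce^{C\abs{t}}\norm{(\phi,R)(0)}_{H^{1/2}\times\fh},\qquad C=C(M,\kappa).
$$
\end{theorem}

The main tool for Theorem \ref{Thm2} is a pair of null form estimates. For $g\in L^2(\R^{1+2})$ with bounded support in time, let
$$
  \cI[g]=\int e^{itH_0}\beta g(t)e^{-itH_0}\,dt .
$$

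\begin{theorem}\label{Thm4}
We have
\begin{equation}\label{HSnull}
  \norm{\cI[g]}_{\fh'}\lesssim\norm{g}_{\cY'} .
\end{equation}
If $\widehat g$ is supported in $\abs{k}\le L$, then also
\begin{equation}\label{opnull}
  \norm{\cI[g]}\lesssim L^{1/2}\norm{g}_{L^2_{t,x}},\qquad
  \norm{\cI[g]P_N}\lesssim N^{1/2}\norm{g}_{L^2_{t,x}} .
\end{equation}
\end{theorem}

By \eqref{HSnull}, $\cI$ extends to $\cY'$. This estimate will control the polarization created by $\phi$, and its dual will control the density. Neither statement would be true without the factor $\sigma$. We also need the following facts about $\cX$ and $\cY'$.

\begin{lemma}\label{spaces}
\begin{enumerate}
\item[(a)] For disjoint time intervals $I_j$ we have $\sum_j\norm{\one_{I_j}g}_{\cY'}^4\lesssim\norm{g}_{\cY'}^4$, and $\norm{\one_Ig}_{\cY'}\to0$ as $\abs{I}\to0$. In particular, the multipliers $\one_I$ are uniformly bounded on $\cY'$ and on $\cY$.
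\item[(b)] $\cX$ embeds in $C(\R;H^{1/2})\cap L^\infty_tH^{1/2}$, and
$$
  \norm{\phi}_{L^4_tH^{3/4}}+\sup_LL^{-1/8}\norm{P_L\phi}_{L^2(J_0;L^\infty)}\lesssim\norm{\phi}_\cX .
$$
\item[(c)] If $v\in\cX$ and $v(t_1)=0$, then $\one_{t>t_1}v\in\cX$.
\end{enumerate}
\end{lemma}

\section{Proof of Theorem \ref{Thm1}}\label{Proof1}

\subsection{Local existence}
Fix $\zeta\in C_c^\infty(-2,2)$ with $\zeta=1$ on $[-1,1]$. Given $\phi^0\in H^{1/2}$, put $\phi^e=\zeta(t)e^{-\abs{t}\ang{D}}\phi^0$. The Fourier transform of $e^{-\abs{t}\ang{k}}$ is comparable to $\ang{k}d_+^{-2}$, and
\begin{equation}\label{tauint}
  \int d_+^{-3/2}d_-^{-1/2}\,d\tau\lesssim\ang{k}^{-1}.
\end{equation}
Hence $\phi^e$ and $e^{-\lambda t}\phi^e$ are bounded by $\norm{\phi^0}_{H^{1/2}}$ in the norm with weight $d_+^{5/4}d_-^{-1/4}$. In particular $\phi^e\in\cX_0$. By Lemma \ref{symbol} and dominated convergence, $e^{-\lambda t}\cM_\delta\phi^e$ is bounded in $\cY$ and converges there as $\delta\to0$. Likewise, the operators $e^{-\lambda t}\cM_\delta^{-1}e^{\lambda t}:\cY\to\cX$ are uniformly bounded and converge strongly.

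Take $t_0=0$ and $0<T\le1$. For $u\in\cX_0$ vanishing for $t\le0$, define
$$
  \Phi_\delta(u)=\zeta\,\cM_\delta^{-1}\one_{(0,T)}\bigl(\cN_\delta(\phi^e+u,R^0)-\cM_\delta\phi^e\bigr).
$$
By causality, $\Phi_\delta(u)$ again vanishes for $t\le0$. By Theorem \ref{Thm2}(b) and Lemma \ref{spaces}(a), $\norm{\Phi_\delta(0)}_\cX\le C_1$, where $C_1$ depends only on the size of the data. By Theorem \ref{Thm2}(c), $\Phi_\delta$ has Lipschitz constant at most $1/2$ on the ball of radius $2C_1$, once $T$ and $\delta$ are small in terms of the size of the data. It therefore has a fixed point $u$ in that ball, which depends on the data in a Lipschitz manner. The field $\phi=\phi^e+u$ satisfies $\phi(0)=\phi^0$ and
\begin{equation}\label{gap}
  \cM_\delta\phi=\cN_\delta(\phi,R^0)\qquad\text{for $0<t<T$.}
\end{equation}
For $\delta=0$, Theorem \ref{Thm2}(a) shows that we have solved \eqref{ren} on $[0,T]$.

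\subsection{Uniqueness and global existence}
Consider any solution of \eqref{ren} on $[0,T_1]$, $T_1\le1$. By Lemma \ref{spaces}(c), on this interval $\phi=\phi^e+u$ for some $u\in\cX_0$ vanishing for $t\le0$. By Theorem \ref{Thm2}(e) and (a), \eqref{gap} holds with $\delta=0$ for every $T\le T_1$. Consequently
$$
  u_T:=\Phi_0(u)=\zeta\,\cM_0^{-1}\one_{(0,T)}\cM_0u .
$$
This function agrees with $u$ for $t\le T$, and it is bounded in $\cX$ independently of $T$. By the last assertion of Theorem \ref{Thm2}(c), it is a fixed point of $\Phi_0$. For small $T$, $\Phi_0$ is a contraction on any prescribed ball. Two solutions with the same data therefore agree for a short time, and hence as long as both exist.

Solutions on adjacent intervals can be joined. The joined field is locally in $\cX$ by Lemma \ref{spaces}(c). By Theorem \ref{Thm2}(a), $\varrho-\kappa\phi$ is then locally in $L^2_{t,x}$, so it also vanishes across the junction. Since $T$ depends only on the size of the data, Theorem \ref{Thm3} completes the proof of (i).

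\subsection{Removal of the cutoff}
Apply the fixed point construction with $\delta>0$ to the data $(\phi_\delta,R_\delta)(0)$. The function $g=\rho[\chi(S-\Theta_M)\chi]-G_\delta^{-1}\phi$ is continuous with values in $L^2$, and it vanishes at $t=0$. By \eqref{gap} it solves $(1+\delta\partial_t+\delta\abs{D})g=0$ on $(0,T)$. So $g=0$, and the fixed point is the solution of \eqref{cutoff}.

The maps $\Phi_\delta$ are uniformly contractive and uniformly Lipschitz in the data. For fixed $u$ and fixed data, $\Phi_\delta(u)\to\Phi_0(u)$, by Theorem \ref{Thm2}(d) and the strong convergence noted above. Hence the fixed points converge in $\cX$. By Theorem \ref{Thm2}(b) and (d), $(\phi_\delta,R_\delta)\to(\phi,R)$ in $C([0,T];H^{1/2}\times\fh)$. Finitely many repetitions cover any bounded interval, and \eqref{Qbound} gives $S_\delta\to S$.

Finally, let $\phi^0=0$ and $S_\delta(0)=\Theta_M+R^0$. Then $\phi_\delta(0)=G_\delta\rho[\chi R^0\chi]$, and \eqref{rhochi} gives
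$$
  \norm{(\delta^{-1}+\abs{D})^{1/2}\phi_\delta(0)}_{L^2}\lesssim\norm{R^0}_\fh .
$$
The left side is $O(\delta^{1/2})$ if the kernel of $R^0$ has compact support, so by density it tends to zero for every $R^0$. Since $\norm{\chi Q[\phi]\chi}_\fh\lesssim\delta^{-1/2}\norm{\phi}_{L^2}$, we obtain $(\phi_\delta,R_\delta)(0)\to(0,R^0)$. This proves (ii).

\section{Proof of Theorem \ref{Thm2}}\label{Proof2}

Suppose first that $\phi\in C_c^\infty((-3,3)\times\R^2)$, and write $Q=Q[\phi]$. The equation for $Z=S-\Theta_M$ is
$$
  i\partial_tZ=[H_0,Z]+\chi[V,\Theta_0]\chi+[M\beta+\chi V\chi,Z]+\chi[V,\Theta_M-\Theta_0]\chi .
$$
Let $Z^1(t)=-i\int_{-3}^t\cU(t-t')[V(t'),\Theta_0]\,dt'$ be the first Born term, and set
\begin{align*}
  \ell(t)&=\chi\,\cU(-t)(Z^1-Q)\,\chi,\\
  A(t)&=\int_{-3}^t\cU(-t')(M\beta+\chi V\chi)\,dt',\\
  F&=[\chi V\chi,\chi Q\chi]+\chi[V,\Theta_M-\Theta_0]\chi .
\end{align*}
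We look for the solution in the form
\begin{equation}\label{ansatz}
  Z=\chi Z^1\chi+\cU(t)n,\qquad\text{that is,}\qquad R=\cU(t)(\ell+n).
\end{equation}
Since $\beta$ commutes with $Q$, the equation becomes
\begin{equation}\label{neq}
  n(t)=\cU(-t_0)R^0-\ell(t_0)-i\int_{t_0}^t[dA,\ell+n]-i\int_{t_0}^t\cU(-t')F\,dt' .
\end{equation}
We estimate $\ell$, $A$ and $F$ in terms of $\norm{\phi}_\cX$. These estimates define them for all $\phi\in\cX_0$, and we then put $Z^1=Q+\cU(t)\ell|_{\delta=0}$. Below, $J$ is any subinterval of $J_0$.

\subsection{Estimate for $\ell$}
The blocks of $[V,\Theta_0]$ are those of $V$ multiplied by $\eps_2-\eps_1$. Hence, block by block,
$$
  \partial_t\bigl(\cU(-t)(Z^1-Q)\bigr)=-\frac2\omega e^{ith}(\partial_tV+imV),\qquad m=h+\frac{\eps_2-\eps_1}2\,\omega .
$$
If $\eps_1=\eps_2$, then $m=\eps_1(\abs{p}-\abs{q})$, and otherwise $m=-\eps_1$. So $\abs{m}\le\ang{k}$, and \eqref{HSnull} gives, for $I=(t_1,t_2)$,
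\begin{equation}\label{ellinc}
  \norm{\ell(t_2)-\ell(t_1)}_\fh\lesssim\norm{\one_I\partial_t\phi}_{\cY'}+\norm{\one_I\ang{D}\phi}_{\cY'} .
\end{equation}
As $\ell(-3)=0$, Lemma \ref{spaces}(a) yields
\begin{equation}\label{ellbound}
  \norm{\ell}_{V^4(J_0;\fh)}\lesssim\norm{\phi}_\cX .
\end{equation}

\subsection{Estimate for $A$}
To integrate against $\ell$ we need $A$ to have finite $r$-variation for some $r<4/3$. We claim that, in the norm of $\cB$,
\begin{equation}\label{Abound}
  \abs{A}_{9/7,J}\lesssim\abs{J}^{1/4}(M+\norm{\phi}_\cX).
\end{equation}
Here $A$ is affine in $\phi$, and the term $M$ is absent for differences.

The mass term is Lipschitz in $t$, and $\chi$ is a contraction in $\cB$. So it suffices to estimate $A_L(t)=\cI[\one_{(-3,t)}\phi_L]$, where $\phi_L=P_L\phi$. If a kernel $B$ is supported in $\abs{k}\le L$, then $BP_N$ has output frequencies comparable to $N$ for $N\ge8L$, and $O(L)$ otherwise. Therefore
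$$
  \norm{B}_\cB\lesssim\norm{B}+\sum_{N\le4L}(L/N)^{1/2}\norm{BP_N}.
$$
We use this in two ways. First, \eqref{opnull} gives $\norm{\cI[\one_I\phi_L]}_\cB\lesssim L^{1/2}\log(2L)\norm{\phi_L}_{L^2(I\times\R^2)}$. By Lemma \ref{spaces}(b),
\begin{equation}\label{A2}
  \abs{A_L}_{2,J}\lesssim L^{-1/4}\log(2L)\abs{J}^{1/4}\norm{\phi}_\cX .
\end{equation}
Second, Bernstein's inequality gives $\norm{\phi_LP_N}\lesssim\min(\norm{\phi_L}_{L^\infty},N\norm{\phi_L}_{L^2})$ and $\norm{\phi_L}_{L^\infty}\lesssim L\norm{\phi_L}_{L^2}$. Taking geometric means,
$$
  \norm{\phi_L(t)}_\cB\lesssim L^{1/2}\log(2L)\norm{\phi_L(t)}_{L^\infty}^{1/2}\norm{\phi_L(t)}_{L^2}^{1/2}.
$$
By Lemma \ref{spaces}(b) and H\"older's inequality,
\begin{equation}\label{A1}
  \norm{\phi_L}_{L^{8/3}(J_0;\cB)}\lesssim L^{3/16}\log(2L)\norm{\phi}_\cX,
\end{equation}
so $\abs{A_L}_{1,J}\lesssim L^{3/16}\log(2L)\abs{J}^{5/8}\norm{\phi}_\cX$. Combining this with \eqref{A2},
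$$
  \abs{A_L}_{9/7,J}\le\abs{A_L}_{1,J}^{5/9}\abs{A_L}_{2,J}^{4/9}\lesssim L^{-1/144}\log(2L)\abs{J}^{1/4}\norm{\phi}_\cX .
$$
Summation over $L$ proves \eqref{Abound}.

For $L\ge2$, at least one of $\abs{p},\abs{q}$ is $\ge L/4$ on the support of the kernel of $\phi_L$. Hence $\norm{\chi\phi_L\chi}_\cB\lesssim e^{-\delta L/8}\norm{\phi_L}_\cB$, and \eqref{A1} also gives
\begin{equation}\label{Vdelta}
  \norm{\chi V\chi}_{L^2(J_0;\cB)}\lesssim\delta^{-1/5}\norm{\phi}_\cX\qquad(\delta>0).
\end{equation}

\subsection{Estimate for $F$}
The first term of $F$ is $F_1(\phi,\phi)$, where the bilinear expression $F_1(\phi,\phi')$ has, up to a constant, the scalar kernel
$$
  \int\chi(p)\chi(\xi)^2\chi(q)\,\widehat\phi(k_1)\widehat{\phi'}(k_2)\,\frac{\abs{p}-\abs{q}}{\omega(p,\xi)\,\omega(\xi,q)}\,d\xi,\qquad k_1=p-\xi,\quad k_2=\xi-q .
$$
Here $\omega(p,\xi)\sim\abs{\xi}+\ang{k_1}$ and $\omega(\xi,q)\sim\abs{\xi}+\ang{k_2}$. By symmetry, consider $\abs{k_1}\ge\abs{k_2}$. For fixed $k_1,k_2$, the squared $L^2_p$ norm of $\omega(p,q)^{1/2}$ times the fraction is at most a constant times
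\begin{equation}\label{logint}
  \int\frac{\ang{k_1}^2\,d\xi}{(\abs{\xi}+\ang{k_1})(\abs{\xi}+\ang{k_2})^2}
  \lesssim\ang{k_1}\Bigl(1+\log\frac{\ang{k_1}}{\ang{k_2}}\Bigr)\lesssim\frac{\ang{k_1}^{5/4}}{\ang{k_2}^{1/4}} .
\end{equation}
By Minkowski's inequality and the Sobolev product law $H^{1/8}\cdot H^{7/8}\subset L^2$,
$$
  \norm{F_1(\phi,\phi')}_\fh\lesssim\norm{\phi}_{H^{3/4}}\norm{\phi'}_{H^{3/4}} .
$$

For the second term, write $\Theta_M-\Theta_0=M\beta\ang{D}^{-1}+e(D)$, where $\abs{e(p)}\lesssim\ang{p}^{-2}$. Then $Ve(D)$ and $e(D)V$ are bounded in $\fh$ by $\norm{\phi}_{H^{1/2}}$. The commutator $[V,\beta\ang{D}^{-1}]=[\phi,\ang{D}^{-1}]$ leads to \eqref{logint} with $k_2=0$, and is bounded by $\norm{\phi}_{H^{5/8}}$. By Lemma \ref{spaces}(b), we conclude that $\phi\mapsto F\in L^2(J_0;\fh)$ is bounded and Lipschitz on bounded subsets of $\cX_0$. All these bounds hold with absolute values inside the integrals, so $F$ converges in $L^2(J_0;\fh)$ as $\delta\to0$, by dominated convergence.

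\subsection{Solution of \eqref{neq}}\label{solve}
From now on, $C$ may depend on bounds for $\phi$ and $R^0$. Since $7/9+1/4>1$, \eqref{action}, \eqref{young} and \eqref{Abound} give
\begin{equation}\label{key}
  \Bigl|\int^{\,\cdot}[dA,y]\Bigr|_{9/7,J}\lesssim\abs{J}^{1/4}(M+\norm{\phi}_\cX)\norm{y}_{V^4(J;\fh)} .
\end{equation}
We have $V^{9/7}\subset V^4$. So the linear equation \eqref{neq} is solved by iteration in $V^{9/7}(J;\fh)$ when $\abs{J}$ is small, and on $J_0$ in a bounded number of steps. The solution $n$ is unique and self-adjoint. By \eqref{ellbound}, \eqref{key} and the estimate for $F$, it is bounded and Lipschitz in $(\phi,R^0)$ on bounded sets, uniformly in $\delta$. The same then holds for $R\in C(J_0;\fh)$. For smooth $\phi$, $S$ is a weak solution by construction. This persists in the limit, by \eqref{Qbound} and $H^{1/2}\subset L^4$.

In the situation of (c), $\ell(t_0)=\ell'(t_0)$ by \eqref{ellinc}, where primes refer to $\phi'$. Hence
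$$
  n-n'=-i\int_{t_0}^t[d(A-A'),\ell+n]-i\int_{t_0}^t[dA',\ell+n-\ell'-n']-i\int_{t_0}^t\cU(-t')(F-F')\,dt',
$$
and therefore
\begin{equation}\label{small}
  \norm{n-n'}_{V^{9/7}(J)}\le CT^{1/4}\norm{\phi-\phi'}_\cX .
\end{equation}
If $\phi=\phi'$ for $t\le t_0+T$, the two equations coincide on $J$, and $n=n'$ there.

Next we show that $n$ and $\ell$ converge in $C(J_0;\fh)$ as $\delta\to0$. By the uniform Lipschitz bounds, we may assume that $\phi$ is smooth. Multiplication by $\chi$ on either side tends strongly to the identity on $\fh$, which settles $\ell$. The maps $B\mapsto[\chi V\chi,B]$ are uniformly bounded and converge strongly on $\fh$, so Gronwall's inequality settles $n$.

Finally, if $\delta>0$, then by \eqref{Vdelta} the path $n$ is absolutely continuous, and
\begin{equation}\label{ndot}
  \norm{\partial_tn}_{L^2(J_0;\fh)}\le C\delta^{-1/5} .
\end{equation}
The Lipschitz constant of $(\phi,R^0)\mapsto\partial_tn$ obeys the same bound.

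\subsection{The density of the remainder}
For $g\in\cY'$, the path $B_g(t)=\cI[\one_{(-3,t)}g]$ is continuous in $\fh'$, and $\abs{B_g}_{4,J_0}\lesssim\norm{g}_{\cY'}$, by \eqref{HSnull} and Lemma \ref{spaces}(a). Given $y\in V^r(J_0;\fh)$ with $r<4/3$, we can thus define a real function $\cR y\in\cY$ by
$$
  \iint g\,\cR y\,dx\,dt=\frac12\re\int_{J_0}\Tr(y\,dB_g)\qquad(g\in\cY'\text{ real}).
$$
By \eqref{young},
\begin{equation}\label{Rbound}
  \norm{\one_J\cR y}_\cY\lesssim\norm{y}_{V^r(J;\fh)} .
\end{equation}
If $y$ carries a factor that decays exponentially in $p$, then $\cR y=\rho[\cU(t)y]$ on $J_0$, as one sees by taking $g\in C_c^\infty$. We also note that a family which converges uniformly and is bounded in $V^{9/7}$ converges in $V^{13/10}$, and that $13/10<4/3$.

For $\delta=0$ we set $\cN_0=\cR n$. Applying the last remark to $e^{-2\delta'\abs{D}}n$, we get
\begin{equation}\label{N0}
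  \rho[e^{-2\delta'\abs{D}}\,\cU(t)n]\to\cN_0\qquad\text{as $\delta'\to0$.}
\end{equation}
For $\delta>0$, let $m_\delta$ multiply the blocks by $e^{-\delta\Omega/2}(1+\delta\abs{k}-i\delta h)$. Since $\abs{k},\abs{h}\le\Omega$, these operators are uniformly bounded on $\fh$ and tend strongly to the identity. They also preserve self-adjointness. We set
$$
  \cN_\delta=\cR(m_\delta n)+\delta\,\one_{J_0}\rho[\chi(\cU(t)\partial_tn)\chi],
$$
so that, on $(-3,3)\times\R^2$,
\begin{equation}\label{Ndelta}
  \cN_\delta=(1+\delta\partial_t+\delta\abs{D})\,\rho[\chi(\cU(t)n)\chi].
\end{equation}
By \eqref{rhochi}, $\norm{\rho[\chi B\chi]}_{H^{1/4}}\lesssim\delta^{-3/4}\norm{B}_\fh$. In view of \eqref{ndot}, the second term of $\cN_\delta$ has norm and Lipschitz constant at most $C\delta^{1-3/4-1/5}=C\delta^{1/20}$ in $L^2_tH^{1/4}\subset\cY$. Assertions (b), (c) and (d) now follow from \eqref{Rbound} and subsection \ref{solve}.

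\subsection{The density of the Born term}
For fixed $k\ne0$, take the first axis along $k$ and use elliptic coordinates
$$
  p=\tfrac12k+\tfrac12\abs{k}(\cosh\mu\cos\nu,\,\sinh\mu\sin\nu),\qquad\mu>0,\quad0\le\nu<2\pi .
$$
Then
\begin{equation}\label{elliptic}
  \Omega=\abs{k}\cosh\mu,\qquad\abs{p}-\abs{q}=\abs{k}\cos\nu,
\end{equation}
and the Euclidean metric is $\abs{p}\abs{q}(d\mu^2+d\nu^2)$. With $y=\abs{k}\sinh\mu$ we have $\Omega^2=y^2+\abs{k}^2$ and $(\abs{p}^{-1}+\abs{q}^{-1})\,dp=dy\,d\nu$.

Let $\phi$ be smooth, and take Laplace transforms in $t$. Only the blocks $(\eps,-\eps)$ of $Z^1$ are nonzero, and they are those of $V$ multiplied by $2i\eps/(z+i\eps\Omega)$. By Lemma \ref{null}, $\tr\beta Z^1$ is $(2\pi)^{-2}\widehat\phi$ times
$$
  \frac{\Omega^2-\abs{k}^2}{4\abs{p}\abs{q}}\cdot\frac{4\Omega}{z^2+\Omega^2}
  =\Bigl(\frac1{\abs{p}}+\frac1{\abs{q}}\Bigr)\Bigl(1-\frac{s^2}{s^2+y^2}\Bigr).
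$$
So for a symmetric, exponentially decaying weight $w(p,q)$, the density of the kernel $wZ^1$ is obtained from $\phi$ by the causal multiplier
\begin{equation}\label{bubble}
  \frac1{8\pi^2}\int_0^\infty\!\!\int_0^{2\pi}w\,\Bigl(1-\frac{s^2}{s^2+y^2}\Bigr)\,d\nu\,dy .
\end{equation}
This multiplier is polynomially bounded, since $\int_\R\abs{s^2+y^2}^{-1}dy\le\pi/\re s$. For the two weights used below, the formula extends to $\phi\in\cX_0$ by continuity.

The weight $w=e^{-\delta\Omega}$ gives $\rho[\chi^2Z^1\chi^2]=\Gamma_\delta\phi$. With \eqref{ansatz} and \eqref{Ndelta}, this proves (a) for $\delta>0$.

To compute $\rho[\chi^4Z^1]$, take $w=\frac12(f(p)+f(q))$, where $f(p)=e^{-2\delta\abs{p}}$. The first term in \eqref{bubble} is
$$
  \frac1{8\pi^2}\int\frac{f(p)+f(p-k)}{\abs{p}}\,dp=\frac1{4\pi\delta}+\frac{v(\delta k)-v(0)}{8\pi^2\delta},\qquad v=e^{-2\abs{\cdot}}*\abs{\cdot}^{-1}.
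$$
The function $v$ is even and $C^1$, with bounded gradient. So the last quotient is $O(\abs{k})$ and tends to zero. The second term in \eqref{bubble} is polynomially bounded, uniformly in $\delta$, and tends to $-s/8$. Hence $\rho[\chi^4Z^1]-\phi/(4\pi\delta)\to-s\phi/8$ in the sense of distributions. With \eqref{ansatz} and \eqref{N0}, this proves (a) for $\delta=0$.

\subsection{Uniqueness}
Let $\delta=0$, and let $\phi_j\to\phi$ in $\cX_0$ with $\phi_j$ smooth and compactly supported. Let $U_j(t)$ be the unitary propagator of $H_M+\beta\phi_j$, with $U_j(t_0)=1$. Then $y_j=e^{itH_0}U_j$ solves $dy_j=-i\,dA_j\,y_j$ in $\cB$. By the argument of subsection \ref{solve}, $U_j$ converges in $\cB$, uniformly in $t$, to a unitary $U(t)$.

If $S$ is any weak solution and $u,v\in H^1$, then
$$
  \Bigl|\frac d{dt}\ang{SU_ju,U_jv}\Bigr|\lesssim\norm{S}\norm{\phi-\phi_j}_{L^4}\norm{U_ju}_{H^{1/2}}\norm{U_jv}_{H^{1/2}}\to0 .
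$$
Thus $S(t)=U(t)S(t_0)U(t)^*$. This proves (e), and completes the proof of Theorem \ref{Thm2}.

\section{Proof of Theorem \ref{Thm3}}\label{Proof3}

By Theorem \ref{Thm2}(e), $S(t)$ remains a self-adjoint involution. In this section the equation has no cutoff, and $\chi=e^{-\delta\abs{D}/2}$, $\delta>0$, serves only to regularize traces. We write $H=H_M+V$, $Z=S-\Theta_M$, $f(p)=e^{-2\delta\abs{p}}$ and
$$
  c_\delta=\frac1{(2\pi)^2}\int\frac{f(p)}{\Lambda(p)}\,dp=\frac1{4\pi\delta}-\frac M{2\pi}+o(1).
$$

\subsection{Coercivity}
The kernel of $X-\Lambda^{1/2}R$ is $V(p,q)\Lambda(p)^{-1/2}(2\Lambda(p)-\omega)/\omega$. We have $\abs{2\Lambda(p)-\omega}\lesssim\ang{k}$ and $\int\abs{p}^{-1}(\abs{p}+\ang{k})^{-2}dp\lesssim\ang{k}^{-1}$, so
\begin{equation}\label{XR}
  \norm{X-\Lambda^{1/2}R}_\HS\lesssim\norm{\phi}_{H^{1/2}} .
\end{equation}
In particular, $E$ is continuous, and $\abs{E}\lesssim\norm{(\phi,R)}^2_{H^{1/2}\times\fh}$.

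Since $Z=\Lambda^{-1/2}X+\Lambda^{-1}V$ is self-adjoint,
$$
  \bigl(\Lambda(q)^{-1}-\Lambda(p)^{-1}\bigr)V(p,q)=\Lambda(p)^{-1/2}X(p,q)-\Lambda(q)^{-1/2}X(q,p)^* .
$$
On the set where $\abs{k}\ge1$ and $\abs{p-2k}\le\abs{k}/4$, this gives $\abs{k}^{-1/2}\abs{\widehat\phi(k)}\lesssim\abs{X(p,q)}+\abs{X(q,p)}$. Squaring and integrating over that set, we obtain
\begin{equation}\label{coerc}
  \norm{\phi}_{H^{1/2}}\lesssim\norm{X}_\HS+\norm{\phi}_{L^2} .
\end{equation}
To control the last term, use $\chi^2\Lambda^{-1/2}V=\chi^2\Lambda^{1/2}Z-\chi^2X$. The left side has squared norm $2c_\delta\norm{\phi}_{L^2}^2$, so
$$
  c_\delta\norm{\phi}_{L^2}^2\le C_\delta\norm{\chi Z}_\HS^2+\norm{X}_\HS^2=C_\delta\norm{\chi Z}_\HS^2+4E-2a\norm{\phi}_{L^2}^2 .
$$
Choose $\delta_1>0$ with $c_{\delta_1}+2a\ge1$, and let $\chi_1$ be the corresponding cutoff. Then $\norm{\phi}_{L^2}^2$, and hence $\norm{X}_\HS^2$, is bounded by a multiple of $\abs{E}+\norm{\chi_1Z}_\HS^2$. We also have $\norm{R}_\fh\lesssim\norm{\Lambda^{1/2}R}_\HS+\norm{\chi_1R}_\HS$, because $R=R^*$, and $\norm{\chi_1Q[\phi]}_\HS\lesssim\norm{\phi}_{L^2}$. With \eqref{XR} and \eqref{coerc}, this proves
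\begin{equation}\label{equiv}
  \norm{(\phi,R)}_{H^{1/2}\times\fh}^2\sim\abs{E}+\norm{\chi_1Z}_\HS^2 .
\end{equation}

\subsection{Energy identity for smooth fields}
Let $\phi\in C_c^\infty((-3,3)\times\R^2)$, and let $S$ be an involution given by Theorem \ref{Thm2} without cutoff. We do not assume $\varrho=\kappa\phi$. We have
$$
  H^2=\Lambda^2+W,\qquad W=\phi^2+2M\phi-i\alpha^j\beta\,\partial_j\phi,
$$
where $W$ is hermitian and $\tr W\beta=0$. Since $X=\Lambda^{1/2}S-\Lambda^{-1/2}H$ and $S^2=1$,
$$
  -XH-\Lambda XS=\Lambda^{1/2}[H,S]+\Lambda^{-1/2}W .
$$
Therefore $Y=\chi^2X$ satisfies, weakly,
$$
  i\partial_tY=-YH_M-YV-\Lambda YS-\chi^2\Lambda^{-1/2}(W+i\partial_tV).
$$
All terms on the right except the first are continuous in $\HS$, so $Ye^{-itH_M}$ is $C^1$ in $\HS$. For the inner product $(B,B')=\Tr(BB'^*)$, both $(YV,Y)$ and $(\Lambda YS,Y)$ are real. Hence
\begin{equation}\label{dY}
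  \frac d{dt}\norm{Y}_\HS^2=-2\im(\chi^2\Lambda^{-1/2}W,Y)-2\re(\chi^2\Lambda^{-1/2}\partial_tV,Y).
\end{equation}

Insert $Y=\chi^2\Lambda^{1/2}Z-\chi^2\Lambda^{-1/2}V$. The second term in \eqref{dY} becomes
$$
  -4\int\partial_t\phi\,\bigl(\rho[\chi^4Z]-c_\delta\phi\bigr)\,dx .
$$
In the first term, $V$ does not contribute, because $\tr W\beta=0$. Since $W$ and $Z$ are self-adjoint, what remains is
$$
  i\iint\bigl(f(p)-f(q)\bigr)\tr W(p,q)Z(q,p)\,dp\,dq .
$$
Again by $\tr W\beta=0$, we may replace $Z$ by $R$. Now $\abs{f(p)-f(q)}\le2\delta\abs{k}(f(p)+f(q))$, so $\int\abs{f(p)-f(q)}^2\omega^{-1}dp\lesssim\delta\abs{k}^2$. The first term is therefore $O(\delta^{1/2}\norm{\nabla W}_{L^2}\norm{R}_\fh)$.

Multiplying \eqref{dY} by $\theta(t)\in C_c^\infty(-3,3)$, integrating, and letting $\delta\to0$, we arrive at
\begin{equation}\label{identity}
  -\int\theta'E\,dt=\iint\theta\,(\kappa\phi-\varrho)\,\partial_t\phi\,dx\,dt .
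\end{equation}
The same reasoning applies to the equation
$$
  i\partial_t(\chi_1Z)=H_M\chi_1Z-\chi_1ZH+\chi_1(VS-\Theta_MV),
$$
in which the first two terms do not change the $\HS$ norm. It gives
\begin{equation}\label{low}
  \Bigl|\norm{\chi_1Z(t_2)}_\HS^2-\norm{\chi_1Z(t_1)}_\HS^2\Bigr|\lesssim\int_{t_1}^{t_2}\norm{\phi}_{L^2}\norm{\chi_1Z}_\HS\,dt .
\end{equation}

\subsection{Conclusion}
Consider a solution of \eqref{ren} on an interval $I$, which after a translation and a subdivision we may take inside $[-1,1]$. Extend $\phi$ to an element of $\cX_0$, and extend $S$ to $J_0$ by Theorem \ref{Thm2}. Approximate $\phi$ in $\cX_0$ by functions $\phi_j\in C_c^\infty((-3,3)\times\R^2)$. All these fields vanish at $t=-3$, so Theorem \ref{Thm2} with $t_0=-3$ gives solutions $S_j$ with $S_j(-3)=S(-3)$. They are involutions, and so satisfy \eqref{identity} and \eqref{low}.

By Theorem \ref{Thm2}(a) and (b), $R_j\to R$ in $C(J_0;\fh)$ and $\theta(\kappa\phi_j-\varrho_j)\to\theta(\kappa\phi-\varrho)$ in $\cY$. Also $\partial_t\phi_j\to\partial_t\phi$ in $\cY'$. Thus \eqref{identity} and \eqref{low} hold for $(\phi,S)$. Since $\varrho=\kappa\phi$ in the interior of $I$, $E$ is constant on $I$. The bound in Theorem \ref{Thm3} now follows from \eqref{equiv}, \eqref{low} and Gronwall's inequality.

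\begin{remark}
If $M>0$ and $a>0$, then \eqref{XR} and \eqref{coerc} give $E\sim\norm{(\phi,R)}^2_{H^{1/2}\times\fh}$, so solutions are bounded for all time. At the critical point $M=\kappa=0$, the proof of \eqref{coerc} applies to every $k\neq0$ and gives $\sup_t\norm{\phi(t)}_{\dot H^{1/2}}^2\lesssim E$.
\end{remark}

\section{Proof of Theorem \ref{Thm4}}\label{Proof4}

We integrate over ellipses and hyperbolas, as in the $L^2$ estimates of Klainerman and Machedon \cite{KM} and Foschi and Klainerman \cite{FK}. The blocks of $\cI[g]$ are $(2\pi)^{-2}\sigma\,\widetilde g(-h,k)$. Let $w(p,q)\ge0$ be a weight. By Lemma \ref{null}, in the coordinates \eqref{elliptic},
$$
  \iint w\abs{\cI[g]}^2\,dp\,dq\sim\sum_{\eps_1,\eps_2}\iiint w\,\bigl|h^2-\abs{k}^2\bigr|\,\abs{\widetilde g(-h,k)}^2\,d\mu\,d\nu\,dk .
$$
If $\eps_1\ne\eps_2$, then $h=\pm\abs{k}\cosh\mu$, and we replace $\mu$ by the variable $\tau=-h$. If $\eps_1=\eps_2$, then $h=\pm\abs{k}\cos\nu$, and we replace $\nu$ by $\tau=-h$. In both cases the Jacobian is $\abs{\tau^2-\abs{k}^2}^{1/2}$. The sum is thus bounded by $\iint I_w\abs{\widetilde g}^2\,d\tau\,dk$, where
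$$
  I_w(\tau,k)=\bigl|\tau^2-\abs{k}^2\bigr|^{1/2}\times
  \begin{cases}
    \int w\,d\nu\ \text{ over the ellipse $\Omega=\abs{\tau}$},&\abs{\tau}>\abs{k},\\[2pt]
    \int w\,d\mu\ \text{ over the hyperbola $\bigl|\abs{p}-\abs{q}\bigr|=\abs{\tau}$},&\abs{\tau}<\abs{k}.
  \end{cases}
$$

For $w=1/\omega$, the first integral is at most $2\pi/\abs{\tau}$, and the second is at most $4\int_0^\infty(\abs{k}\cosh\mu)^{-1}d\mu=2\pi/\abs{k}$. Hence
$$
  I_w\lesssim\Bigl(\frac{\abs{\abs{\tau}-\abs{k}}}{\abs{\tau}+\abs{k}}\Bigr)^{1/2}\le\Bigl(\frac{d_-}{d_+}\Bigr)^{1/2},
$$
which proves \eqref{HSnull}.

Next let $w=\one_\square(q)$, where $\square$ is a square of side $N$. By Lemma \ref{null}, $\abs{\tau^2-\abs{k}^2}^{1/2}\le2(\abs{p}\abs{q})^{1/2}$. Since $(\abs{p}\abs{q})^{1/2}d\nu$ and $(\abs{p}\abs{q})^{1/2}d\mu$ are arc length on the two curves, $I_w$ is at most twice the length of the part of the curve inside a translate of $\square$. Each branch is convex, so $I_w\lesssim N$. Thus
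$$
  \norm{\cI[g]\one_\square(D)}_\HS\lesssim N^{1/2}\norm{g}_{L^2_{t,x}},
$$
which implies the second estimate in \eqref{opnull}. For the first, tile the plane by squares of side $L$, as in Klainerman and Tataru \cite{KT}. The range of $\cI[g]\one_\square(D)$ has frequencies in the concentric square of side $3L$. These squares have bounded overlap, and the estimate follows by orthogonality.

\section{Proofs of Lemmas \ref{symbol} and \ref{spaces}}\label{ProofLemmas}

\subsection{Proof of Lemma \ref{symbol}}
For $\delta=0$ it suffices to take $\lambda\ge16\abs{\kappa}$. For $\delta>0$ put $K=(4\pi\delta)^{-1}-\Gamma_\delta$, and regard $\eta$ in \eqref{Gamma} as an even function on $\R$. Then
$$
  4\pi K=b+s\Psi,\qquad b=\int_0^\infty(e^{-\delta y}-\eta)\,dy,\qquad\Psi=\frac12\int_\R\frac{\eta\,dy}{s+iy},
$$
and
$$
  4\pi\Gamma_\delta=\frac i2\int_\R\frac{y\eta\,dy}{s+iy}=\frac1{2s}\int_\R\frac{y^2\eta\,dy}{s+iy}.
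$$
We have $0\le b\le\int_0^\infty\delta e^{-\delta y}\bigl(\sqrt{y^2+\abs{k}^2}-y\bigr)\,dy\le\abs{k}$, and the middle expression tends to zero with $\delta$. Also $\Psi=s\int_0^\infty\eta\,(s^2+y^2)^{-1}dy\to\pi/2$. Hence $K\to s/8$, and $\cM_\delta\to\cM_0$.

Since $(s+iy)^{-1}=\int_0^\infty e^{-t(s+iy)}dt$, every $v\in H^1(\R)$ satisfies
$$
  \Bigl|\int\frac{v(y)\,dy}{s+iy}\Bigr|\le\norm{\widehat v}_{L^1}\lesssim\norm{v}_{L^2}^{1/2}\norm{v'}_{L^2}^{1/2}.
$$
We apply this to $v=y^j\eta$, $j=0,1,2$, using $\eta\le e^{-\delta(\abs{y}+\abs{k})/2}$ and $\abs{\eta'}\le\delta\eta$. It gives
$$
  \abs{\Psi}\lesssim1,\qquad\abs{\Gamma_\delta}\lesssim\delta^{-1}\min\bigl(e^{-\delta\abs{k}/2},(\delta\abs{s})^{-1}\bigr).
$$
Consequently $\abs{K}\lesssim\min(\abs{z}+\abs{k},\delta^{-1})$. Moreover, there is a constant $C_0$ such that $\abs{K}\gtrsim\delta^{-1}$ whenever $\delta\max(\abs{s},\abs{k})\ge C_0$.

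In the remaining case, $\eta\ge e^{-3C_0}$ for $\abs{y}\le2\abs{s}$, and so
$$
  \re\frac{4\pi K}s\ge\re\Psi=\frac12\int\frac{\eta\,\re s\,dy}{(\re s)^2+(y+\im s)^2}\ge\frac\pi4e^{-3C_0}.
$$
Thus $\abs{K}\gtrsim\abs{s}$ in this case. For large $\lambda$ and small $\delta_0$ we get $\abs{K}\ge2\abs{\kappa}$ in both cases, hence $\abs{K+\kappa}\sim\abs{K}$. The bounds for $\cM_\delta$ follow, since $\bigl|1+\delta z+\delta\abs{k}\bigr|\sim1+\delta(\abs{z}+\abs{k})$ and $\abs{s}\le\abs{z}+\abs{k}$.

\subsection{Proof of Lemma \ref{spaces}}
(a) The ratio $d_-/d_+$ is comparable to the smallest of $1$ and $\ang{\tau\pm\abs{k}}/\ang{k}$. Hence, with equivalent norms,
$$
  \cY'=L^2_{t,x}+\sum_\pm e^{\pm it\abs{D}}H^{1/4}(\R;H^{-1/4}).
$$
The claims are clear for $L^2_{t,x}$, so it suffices to prove them for $u\in H^{1/4}(\R)$ with values in a Hilbert space. Put
$$
  [u]_I^2=\iint_{I\times I}\frac{\norm{u(t)-u(t')}^2}{\abs{t-t'}^{3/2}}\,dt\,dt' .
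$$
Extension by zero is bounded from $H^{1/4}(0,1)$ to $H^{1/4}(\R)$. Therefore
$$
  [\one_Iu]_\R\lesssim[u]_I+\norm{u}_{L^4(I)}
$$
for $I=(0,1)$. This inequality is invariant under translation and scaling, so it holds for all intervals. Now sum the fourth powers and use $H^{1/4}\subset L^4$. The right side tends to zero with $\abs{I}$, and the statement for $\cY$ follows by duality.

(b) The first embedding follows from \eqref{tauint}. Splitting $\widetilde\phi$ according to the sign of $\tau$, we have $\phi=\sum_\pm e^{\pm it\abs{D}}u_\pm$ with $u_\pm\in H^{1/4}(\R;H^{3/4})\subset L^4_tH^{3/4}$.

For the last bound, split $P_L\phi$ according to whether $\abs{\abs{\tau}-\abs{k}}$ exceeds $L^{1/2}$. By Bernstein's inequality, the part where it does has $L^2_tL^\infty_x$ norm at most $CL\cdot L^{-3/4}L^{-1/8}\norm{\phi}_\cX$. The other part has the form
$$
  \sum_\pm\int_{\abs{y}\le L^{1/2}}e^{ity}e^{\pm it\abs{D}}P_Lv_y^\pm\,dy,\qquad
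  \int\ang{y}^{1/2}\norm{v_y^\pm}_{L^2}^2\,dy\lesssim L^{-3/2}\norm{\phi}_\cX^2 .
$$
We use the Strichartz estimate $\norm{e^{\pm it\abs{D}}P_Lv}_{L^4_tL^\infty_x}\lesssim L^{3/4}\norm{v}_{L^2}$; see \cite{KeT}. By the Cauchy--Schwarz inequality in $y$, this part has $L^4_tL^\infty_x$ norm at most $CL^{1/8}\norm{\phi}_\cX$. Finally, $L^4(J_0)\subset L^2(J_0)$.

(c) Since $v(t_1)=0$, we have $\partial_t(\one_{t>t_1}v)=\one_{t>t_1}\partial_tv$. Now apply (a) to $\partial_tv$ and $\ang{D}v$.

\begin{thebibliography}{99}

\bibitem{AGHH} S. Albeverio, F. Gesztesy, R. H{\o}egh-Krohn and H. Holden, \emph{Solvable Models in Quantum Mechanics}, Springer, 1988.

\bibitem{BH} I. Bejenaru and S. Herr, \emph{The cubic Dirac equation: small initial data in $H^{1/2}(\R^2)$}, Comm. Math. Phys. 343 (2016).

\bibitem{BM} W. Borrelli and U. Morellini, \emph{Global well-posedness in a Hartree--Fock model for graphene}, J. Phys. A 58 (2025); arXiv:2411.14028.

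\bibitem{BC} N. Bournaveas and T. Candy, \emph{Global well-posedness for the massless cubic Dirac equation}, Int. Math. Res. Not. (2016).

\bibitem{CFMS} C. de Calan, P. A. Faria da Veiga, J. Magnen and R. S\'en\'eor, \emph{Constructing the three-dimensional Gross--Neveu model with a large number of flavor components}, Phys. Rev. Lett. 66 (1991), 3233.

\bibitem{CG} K. Chouk and M. Gubinelli, \emph{Nonlinear PDEs with modulated dispersion I: nonlinear Schr\"odinger equations}, Comm. Partial Differential Equations 40 (2015).

\bibitem{CS} F. Cooper and V. M. Savage, \emph{Dynamics of the chiral phase transition in the $2+1$ dimensional Gross--Neveu model}, arXiv:hep-ph/0208057.

\bibitem{DFS1} P. D'Ancona, D. Foschi and S. Selberg, \emph{Null structure and almost optimal local regularity for the Dirac--Klein--Gordon system}, J. Eur. Math. Soc. 9 (2007), 877--899.

\bibitem{DFS2} P. D'Ancona, D. Foschi and S. Selberg, \emph{Local well-posedness below the charge norm for the Dirac--Klein--Gordon system in two space dimensions}, J. Hyperbolic Differ. Equ. 4 (2007), 295--330.

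\bibitem{DSM} E. Danesi, A.-S. de Suzzoni and U. Morellini, \emph{Strichartz estimates and scattering for the massless reduced Dirac--Fock equation}, arXiv:2610.27818.

\bibitem{DT} G. V. Dunne and M. Thies, \emph{Full time-dependent Hartree--Fock solution of large $N$ Gross--Neveu models}, arXiv:1309.2443.

\bibitem{FK} D. Foschi and S. Klainerman, \emph{Bilinear space-time estimates for homogeneous wave equations}, Ann. Sci. \'Ecole Norm. Sup. 33 (2000), 211--274.

\bibitem{Gl} J. Glimm, \emph{Yukawa coupling of quantum fields in two dimensions. I}, Comm. Math. Phys. 5 (1967).

\bibitem{GN} D. J. Gross and A. Neveu, \emph{Dynamical symmetry breaking in asymptotically free field theories}, Phys. Rev. D 10 (1974), 3235--3253.

\bibitem{HLS} C. Hainzl, M. Lewin and C. Sparber, \emph{Existence of global-in-time solutions to a generalized Dirac--Fock type evolution equation}, Lett. Math. Phys. 72 (2005); arXiv:math-ph/0412018.

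\bibitem{KeT} M. Keel and T. Tao, \emph{Endpoint Strichartz estimates}, Amer. J. Math. 120 (1998).

\bibitem{KM} S. Klainerman and M. Machedon, \emph{Remark on Strichartz-type inequalities}, Int. Math. Res. Not. (1996).

\bibitem{KT} S. Klainerman and D. Tataru, \emph{On the optimal local regularity for Yang--Mills equations in $\R^{4+1}$}, J. Amer. Math. Soc. 12 (1999).

\bibitem{KoT} H. Koch and D. Tataru, \emph{Dispersive estimates for principally normal pseudodifferential operators}, Comm. Pure Appl. Math. 58 (2005).

\bibitem{LS} M. Lewin and J. Sabin, \emph{The Hartree equation for infinitely many particles. II. Dispersion and scattering in 2D}, Anal. PDE 7 (2014).

\bibitem{LCL} T. Lyons, M. Caruana and T. L\'evy, \emph{Differential Equations Driven by Rough Paths}, Lecture Notes in Math. 1908, Springer, 2007, Chapter 1.

\bibitem{RWP} B. Rosenstein, B. J. Warr and S. H. Park, \emph{Dynamical symmetry breaking in four-fermion interaction models}, Phys. Rep. 205 (1991).

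\bibitem{Yo} L. C. Young, \emph{An inequality of the H\"older type, connected with Stieltjes integration}, Acta Math. 67 (1936).

\end{thebibliography}

\end{document}
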